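\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{note}[equation]{Note}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb Z)}
\newcommand{\GL}{\mathrm{GL}_2(\mathbb Z)}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb Z)}
\newcommand{\PGL}{\mathrm{PGL}_2(\mathbb Z)}
\newcommand{\Aut}{\mathrm{Aut}_{\mathbb Z}}
\newcommand{\AAut}{\mathrm{AAut}_{\mathbb Z}}
\newcommand{\Isom}{\mathrm{Isom}_{\mathbb Z}}
\newcommand{\pf}{\noindent{\it Proof:} }

\begin{document}

\title[]{\large The Equitable Basis and the Euclidean Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

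\thanks{{\bf Keywords}: equitable basis, modular group, Euclidean algorithm, Kac-Moody algebra
\hfil\break
\noindent {\bf 2020 Mathematics Subject Classification}: 17B67, 11E16, 20H05}


\begin{abstract}
This article gives a short proof of the main theorem of Benkart and Terwilliger on the equitable basis $\{x,y,z\}$ of $\slt$ and its dual basis $\{x^*,y^*,z^*\}$. The theorem says that the group $G$ generated by $\exp(\ad x^*)$, $\exp(\ad y^*)$, $\exp(\ad z^*)$ is the modular group, and that $G$ acts simply transitively on the vectors of square norm $2$ in $L=\Z x\oplus\Z y\oplus\Z z$. We obtain both assertions by running the Euclidean algorithm on an eigenvector of a $2\times2$ matrix. The same step finds the isotropic vectors of $L$. As consequences we recover the isometry group of $L$, and the real and isotropic roots of the Kac-Moody algebra with simple roots $x,y,z$, without using the theory of hyperbolic root systems.
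\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a simpler proof of the theorem of Benkart and Terwilliger \cite{BT} that ties the equitable basis $\{x,y,z\}$ of $\slt$ to the modular group. The basis comes from work on the tetrahedron algebra \cite{HT} and on $U_q(\slt)$ \cite{ITW}. Let $L$ be the lattice it spans, let $\{x^*,y^*,z^*\}$ be the dual basis for the trace form, and let $G$ be the group generated by $\exp(\ad x^*)$, $\exp(\ad y^*)$, $\exp(\ad z^*)$. The theorem \cite[Thm.~3.10, Cor.~4.2, Thm.~4.11]{BT} states that conjugation gives an isomorphism $\PSL\to G$, and that $g\mapsto g(x)$ is a bijection
$$G\ \longrightarrow\ R=\{u\in L\mid (u,u)=2\}.$$

In Section 2, we fix notation and write the generators of $G$ as conjugations. In Section 3, we show that $G$ can triangularize any element of $L$ having an integer eigenvalue (Lemma \ref{lem:key}). The eigenvalue $1$ gives the theorem above (Theorem \ref{thm:main}), and the eigenvalue $0$ gives the isotropic vectors (Corollary \ref{cor:null}). These two sections quote no outside result.

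The last two sections derive all the other numbered results cited in the introduction of \cite{BT}. Section 4 determines the isometries, automorphisms, and antiautomorphisms of $L$ and of the lattice spanned by the dual basis. Section 5 treats the real roots, isotropic roots, and Weyl group $W$ of the associated Kac-Moody algebra. We do not revisit the material in \cite{BT} on modules and Pythagorean triples.

The proof in \cite{BT} has two separate parts. The first computes $3\times3$ matrices for the generators of $G$, derives braid relations, constructs generators of orders $2$ and $3$, and matches them with a quoted generating set of $\PSL$. The second splits $R$ into positive and negative vectors, studies the effect of three involutions on the positive ones, and argues by descent on height. Lemma \ref{lem:key} replaces both parts. Sign and height arguments also underlie the general results on hyperbolic root systems (\cite{M}, \cite[\S5.10]{K}), which \cite{BT} quotes in order to identify the roots. Here the required cases of those results are corollaries. The lattice $L$ also occurs in \cite[\S2]{GN}, where its group is described using the theory of hyperbolic reflection groups, and in \cite[\S2]{CV}, where $W\rtimes S_3$ is identified with $\PGL$ by comparing generators. The use of $2\times2$ matrices for hyperbolic root lattices of rank $3$ goes back to \cite{FF}.

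The device behind Lemma \ref{lem:key} is classical. Gauss reduced binary quadratic forms of square discriminant by taking a rational zero of the form as a coordinate axis \cite[Art.~206]{Ga}, and the eigenvectors of a matrix $u$ are the zeros of the form $v\mapsto\det(v,uv)$. What we add is the observation that this reduction can be carried out inside $G$ before $G$ is known. It then identifies $G$ and the orbit at once, and the facts about roots follow. The two stabilizer computations below, and the passage to an affine subalgebra, are those of \cite[Lems.~4.1, 5.3, Cor.~7.20]{BT}; we include their proofs.

\section{The equitable basis and its lattices}

We work over a field $\F$ of characteristic zero. The Lie algebra $\slt$ has the basis
$$
e=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad
f=\begin{bmatrix}0&0\\1&0\end{bmatrix},\qquad
h=\begin{bmatrix}1&0\\0&-1\end{bmatrix},
$$
and carries the trace form $(u,v)=\operatorname{tr}(uv)$, for which $(u,u)=-2\det u$. The {\it equitable basis} and its {\it dual basis} are
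\begin{align*}
x&=h, & y&=2e-h, & z&=-2f-h,\\
x^*&=h-e+f, & y^*&=f, & z^*&=-e.
\end{align*}
For $u,v\in\{x,y,z\}$ we have $(u,v^*)=2\delta_{u,v}$, while $(u,v)$ equals $2$ if $u=v$ and $-2$ otherwise. Put
\begin{align*}
L&=\Z x\oplus\Z y\oplus\Z z=\Z h\oplus2\Z e\oplus2\Z f,\\
L^*&=\Z x^*\oplus\Z y^*\oplus\Z z^*=\slt(\Z),
\end{align*}
and
$$R=\{u\in L\mid(u,u)=2\},\qquad N=\{u\in L\mid u\neq0,\ (u,u)=0\}.$$

For $\theta\in\GL$, let $\widehat\theta$ be the automorphism $u\mapsto\theta u\theta^{-1}$ of $\slt$. Only scalar matrices commute with all of $\slt$, so the homomorphism $\theta\mapsto\widehat\theta$ has kernel $\{\pm I\}$. The lattice $L$ consists of the matrices in $\slt(\Z)$ that are scalar modulo $2$. Hence $\widehat\theta$ preserves $L$, and as it preserves the trace form, it also preserves $R$ and $N$.

Each $u\in\{x^*,y^*,z^*\}$ satisfies $u^2=0$, so $I+u\in\SL$ and
$$\exp(\ad u)(v)=v+(uv-vu)-uvu=(I+u)\,v\,(I+u)^{-1}.$$
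Therefore the group $G$ generated by these three exponentials is
$$G=\{\widehat\gamma\mid\gamma\in\Gamma\},\qquad\text{where}\quad\Gamma=\langle I+x^*,\ I+f,\ I-e\rangle\subseteq\SL.$$
In particular $\Gamma$ contains $I+ne$ and $I+nf$ for all $n\in\Z$.

\section{The $G$-orbits and the modular group}

In this section we prove the main theorem. We begin by triangularizing.

\begin{lemma}\label{lem:key}
If $u\in L$ has an eigenvalue $k\in\Z$, then $g(u)=kh+2ne$ for some $g\in G$ and $n\in\Z$.
\end{lemma}

\pf The integer matrix $u-kI$ is singular, so $uv=kv$ for some nonzero column $v\in\Z^2$. Multiplying a column by $I\pm e$ or $I\pm f$ adds or subtracts one entry to or from the other. Hence the Euclidean algorithm gives $\gamma\in\Gamma$ with $\gamma v=(d,0)^t$, $d\ne0$. (If the algorithm stops at $(0,d)^t$, continue to $(d,d)^t$ and then to $(d,0)^t$.) Now $\gamma u\gamma^{-1}$ has first column $(k,0)^t$ and lies in $L$, so it has the stated form. \qed

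\begin{theorem}\label{thm:main}
The map $g\mapsto g(x)$ is a bijection $G\to R$, and the map $\theta\mapsto\widehat\theta$ induces an isomorphism $\PSL\to G$.
\end{theorem}

\pf A matrix $u\in R$ has trace $0$ and determinant $-1$, so it has the eigenvalue $1$. By Lemma \ref{lem:key}, some element of $G$ takes $u$ to $h+2ne$. Conjugation by $I+ne\in\Gamma$ takes this to $h=x$. Thus $R=G(x)$.

Let $\theta\in\SL$. Since $\widehat\theta(x)\in R$, there is $\gamma\in\Gamma$ with $\widehat\theta(x)=\widehat\gamma(x)$. For any such $\gamma$, the matrix $\gamma^{-1}\theta\in\SL$ commutes with $x=\operatorname{diag}(1,-1)$. It is therefore diagonal, so it equals $\pm I$, and $\widehat\theta=\widehat\gamma$. This shows both that $G$ is the whole image of $\SL$ and that an element of $G$ is determined by its value at $x$. \qed

\begin{corollary}\label{cor:null}
$N=\bigcup_{n\in\Z,\,n\neq0}2nG(z^*)$.
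\end{corollary}

\pf A matrix $u\in N$ has the eigenvalue $0$, so by Lemma \ref{lem:key} some element of $G$ takes it to $2ne=-2nz^*$ with $n\neq0$. Conversely, these vectors lie in the $G$-invariant set $N$. \qed

\begin{note}\rm
For $\theta=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\SL$, matrix multiplication gives
\begin{align*}
\widehat\theta(x)&=(a-c)(d-b)\,x-ab\,y-cd\,z,\\
\widehat\theta(-2z^*)&=(a-c)^2x+a^2y+c^2z.
\end{align*}
The first formula lists $R$, each element coming from exactly one pair $\pm\theta$. The nonzero integer multiples of the vectors in the second formula make up $N$. Observe that $N$ is the set of nonzero nilpotent matrices in $L$. The introduction of \cite{BT} has $\slt(\Z)$ in place of $L$ at this point, a slip that does not affect its theorems.
\end{note}

\section{The isometries of $L$ and $L^*$}

For $M=L$ or $L^*$, let $\Isom(M)$ be the group of $\F$-linear isometries $\varphi$ of $\slt$ with $\varphi(M)=M$. Define $\Aut(M)$ in the same way using Lie algebra automorphisms, and $\AAut(M)$ using automorphisms and antiautomorphisms. The antiautomorphisms are the negatives of the automorphisms, and no map is of both kinds. Maps of either kind preserve the Killing form $4(\,,\,)$, so
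$$\Aut(M)\subseteq\AAut(M)\subseteq\Isom(M).$$
The permutations of $x,y,z$ extend linearly to a subgroup $S_3$ of $\Isom(L)$. Conjugation by $\omega=e+f$ negates $h$ and exchanges $e$ with $f$. Hence the transposition $(y\,z)$ equals $-\widehat\omega$.

\begin{theorem}\label{thm:isom}
For $M=L$ and for $M=L^*$,
\begin{align*}
\Aut(M)&=\{\widehat\theta\mid\theta\in\GL\}=\langle-(y\,z)\rangle\ltimes G,\\
\AAut(M)=\Isom(M)&=\{\pm\widehat\theta\mid\theta\in\GL\}=\langle(y\,z),-1\rangle\ltimes G.
\end{align*}
The same holds with $(x\,y)$ or $(z\,x)$ in place of $(y\,z)$.
\end{theorem}

\pf Each of $L,L^*$ is the set of vectors whose pairings with the other lie in $2\Z$. So an isometry preserves one exactly when it preserves the other, and we may take $M=L$.

The maps $\pm\widehat\theta$ form a subgroup of $\Isom(L)$. We show that it contains every $\varphi\in\Isom(L)$. Since $\varphi(x)\in R=G(x)$, we may assume $\varphi(x)=x$. Then $\varphi$ preserves the plane $x^\perp=\F e+\F f$ and permutes its two isotropic lines $\F e$, $\F f$. After composing with $-\widehat\omega$ if necessary, we have $\varphi(e)=\lambda e$ and $\varphi(f)=\mu f$. Here $\lambda,\mu\in\Z$ because $\varphi(2e),\varphi(2f)\in L$, and $\lambda\mu=1$ because $(e,f)=1$. Thus $\lambda=\mu=\pm1$, and $\varphi$ is $1$ or $\widehat h$.

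The maps $\widehat\theta$ are automorphisms and the maps $-\widehat\theta$ are antiautomorphisms, which identifies $\Aut(L)$ and $\AAut(L)$. By Theorem \ref{thm:main}, $G$ is the subgroup of index $2$ in $\Aut(L)\cong\PGL$ defined by $\det\theta=1$. As $\det\omega=-1$, the involution $\widehat\omega=-(y\,z)$ generates a complement. This gives the first semidirect product, and adjoining the central element $-1$ gives the second. Conjugation by $S_3$ yields the last assertion. \qed

\section{Connections with the Weyl group and the roots}

The Gram matrix of $x,y,z$ is a generalized Cartan matrix. Let $\g$ be its Kac-Moody algebra over $\F$, with simple roots $x,y,z$ and root lattice $L$. The Weyl group $W\subseteq\Isom(L)$ is generated by the reflections
$$r_u(v)=v-(u,v)u,\qquad u\in\{x,y,z\}.$$
The set of {\it real roots} is $\Delta^{\rm re}=W(x)\cup W(y)\cup W(z)$, and $\Delta^0$ denotes the set of {\it isotropic roots}, those with $(u,u)=0$. Conjugation by $S_3$ permutes $r_x,r_y,r_z$, so $WS_3$ is a group. The following lemma lets us transfer the results of Sections 3 and 4 to $W$.

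\begin{lemma}\label{lem:W}
$G\subseteq WS_3$.
\end{lemma}

\pf Conjugation by $I-e$ sends $x,y,z$ to $2x+y$, $-x$, $2x+z$ respectively. Thus $\exp(\ad z^*)=r_x\,(x\,y)$. The cyclic permutation $x\mapsto y\mapsto z\mapsto x$ is an automorphism, since $[x,y]=2x+2y$, $[y,z]=2y+2z$, $[z,x]=2z+2x$, and it permutes the dual basis in the same way. Conjugating by it, we get $\exp(\ad x^*)=r_y\,(y\,z)$ and $\exp(\ad y^*)=r_z\,(z\,x)$. \qed

\begin{theorem}\label{thm:real}
$\Delta^{\rm re}=G(x)=R$.
\end{theorem}

\pf By Theorem \ref{thm:main} and Lemma \ref{lem:W}, $R=G(x)\subseteq WS_3(x)=\Delta^{\rm re}\subseteq R$. \qed

\medskip
For the isotropic roots we use three standard facts.
\begin{itemize}
\item[(a)] The Weyl group permutes the roots and preserves their multiplicities \cite[Prop.~3.7]{K}. So does $-1$ \cite[\S1.3]{K}.
\item[(b)] For a symmetric Cartan matrix $(a_{ij})$, the sum of the positive root spaces is the Lie algebra with generators $e_i$ and defining relations $(\ad e_i)^{1-a_{ij}}e_j=0$ for $i\neq j$ \cite[Thm.~9.11]{K}.
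\item[(c)] In the affine algebra ${\rm A}_1^{(1)}$, whose Cartan matrix is $\left[\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right]$, every nonzero integer multiple of the sum of the two simple roots is a root of multiplicity $1$ \cite[\S7.4]{K}. In the loop realization these root spaces are the lines spanned by $t^n\otimes h$.
\end{itemize}

\begin{theorem}\label{thm:null}
$\Delta^0=N=\bigcup_{n\in\Z,\,n\neq0}2nG(z^*)$, and every isotropic root has multiplicity $1$.
\end{theorem}

\pf Certainly $\Delta^0\subseteq N$, so it suffices to show that each $u\in N$ is a root of multiplicity $1$. Since $-2z^*=x+y$, Corollary \ref{cor:null} and Lemma \ref{lem:W} show that $u$ is $W$-equivalent to a nonzero integer multiple of $x+y$, $y+z$, or $z+x$. By (a) and symmetry, we may take $u=n(x+y)$ with $n>0$. The relations in (b) are homogeneous in each generator, so the positive root spaces of $\g$ not involving the third generator are those of ${\rm A}_1^{(1)}$. Now apply (c). \qed

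\medskip
The group $\Isom(L)$ preserves $N$ and contains $G$ and $-1$. So $\Delta^0$ is also the union of the $\Isom(L)$-orbits of the vectors $2nz^*$ with $n>0$.

We finish by locating $W$ inside $\Isom(L)$. Write $\pm S_3=\{\pm1\}\times S_3$, and let $W^+$ be the subgroup of $W$ formed by the elements of even length, that is, of determinant $1$.

\begin{theorem}\label{thm:weyl}
$\Isom(L)=\pm S_3\ltimes W$. Moreover $\Isom(L)/W^+\cong\{\pm1\}\times D$, where $D$ is dihedral of order $12$.
\end{theorem}

\pf The group $\pm S_3$ normalizes $W$, and their product is $\Isom(L)$ by Theorem \ref{thm:isom} and Lemma \ref{lem:W}. Since $(L,L)\subseteq2\Z$, both $W$ and $-1$ act trivially on $L/2L$, whereas $S_3$ acts faithfully. Hence $W\cap\pm S_3\subseteq\{\pm1\}$.

For $u\in\{x,y,z\}$ we have $\det u=-1$, and the identities $u^2=I$ and $uv+vu=(u,v)I$ give $r_u=-\widehat u$. So each element of $W$ has the form $\det(\theta)\,\widehat\theta$ with $\theta\in\GL$. If this were the antiautomorphism $-1$, we would have $\det\theta=-1$ and $\widehat\theta=1$. That is impossible, because $\widehat\theta=1$ forces $\theta=\pm I$. This proves the first assertion.

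It follows that $W^+$ is normal in $\Isom(L)$, with quotient $\pm S_3\ltimes(W/W^+)$. This product is direct because $W/W^+$ has order $2$, and $S_3\times\Z_2\cong D$. \qed

\end{document}
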